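\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ploc}{\phi_{local}}
\newcommand{\psdp}{\phi_{SDP}}
\newcommand{\popt}{\phi_{sparsest}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Arora--Ge--Sinop theorem\\ on {\sc sparsest cut}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Arora, Ge
and Sinop: if all sets of at most $2n/r$ vertices have sparsity at least
$C(\eps)\sqrt{\log n\log r}$ times the value of the Lasserre relaxation
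for {\sc sparsest cut}, then the solution vectors lie in the span of $r$
of them, up to relative error $\eps$. Guruswami--Sinop rounding turns
this into a $(1+\eps)$-approximation.

The original proof rests on orthogonal separators, and through them on
the structure theorem of Arora, Rao and Vazirani. We replace both by one
explicit formula, a weighted maximum of Gaussian densities, which is
analysed with the inequalities of Jensen and H\"older. The proof also
improves $C(\eps)$ from about $1/\eps^2$ to $O(1/\eps)$.
\end{abstract}

\section{Introduction}

This paper is about the analysis of SDP relaxations for uniform {\sc
sparsest cut} on graphs whose small sets expand well. On general graphs,
Arora, Rao and Vazirani (ARV)~\cite{ARV} obtained an
$O(\sqrt{\log n})$-approximation from the SDP with triangle
inequalities. Guruswami and Sinop (GS)~\cite{GS13} showed that a
solution of the Lasserre relaxation~\cite{Las02} can be rounded almost
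without loss if its vectors are close to the span of a few of them.
Arora, Ge and Sinop~\cite[Theorem~3.1]{AGS} proved that $r$ vectors
suffice once the sparsity $\ploc$ of sets of size at most $2n/r$ exceeds
the SDP value by a large multiple of $\sqrt{\log n\log r}$.

Their argument stands on several layers of earlier work. At the bottom
is the ARV structure theorem, proved by chaining matchings. The
orthogonal separators of Chlamtac, Makarychev and Makarychev~\cite{CMM}
are built on it, and are used in the modified form of Bansal et
al.~\cite{BFK}. On top of these, \cite{AGS} discards the small sets of
the separator and runs a marking procedure on the large ones.

We prove the theorem without any of these layers. After scaling the SDP
vectors to $(z_u)$, we give each vertex $u$ the probability density
\begin{equation}\label{eq:intro}
 p_u(y)\ \propto\ \max_{w\in V}\
 \exp\Big(-\tfrac12\|y-z_w\|^2-\lambda\|z_u-z_w\|^2\Big),
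 \qquad \lambda=\sqrt{\frac{\log n}{\log r}} .
\end{equation}
The triangle inequality shows that nearby vertices get nearly the same
density. A moment computation shows that distant vertices get nearly
disjoint ones. Sweeping over the level sets of $u\mapsto p_u(y)$ then
shows that a typical vertex has about $n/r$ vertices close to it, and a
greedy choice of $r$ centers finishes the proof. The case $r=2$ already
implies the ARV bound on the integrality gap, so that bound is reproved
along the way.

\paragraph{Comparison with existing work.}
Besides~\cite{AGS}, the closest result is due to Oveis Gharan and
Trevisan~\cite{OT}. Under a lower bound on multiway expansion, they cover
most of the SDP solution by a few sets of small diameter. They use the
Euclidean embedding of Arora, Lee and Naor~\cite{ALN}, dimension
reduction and random partitions, and they lose a factor $\log\log n$.
Chang, Naor and Ren~\cite{CNR} have since removed that factor from the
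embedding, by refining the ARV argument. Maxima of Gaussian projections
over neighborhoods are central to the proofs of the ARV
theorem~\cite{ARV,Lee,Rot}, where the neighborhoods are grown step by
step along matchings. Matchings are also chained in the recent work of
Spalding-Jamieson~\cite{SJ} on Euclidean metrics, which uses shifted
Gaussians as we do. In~\eqref{eq:intro} a penalty takes the place of the
neighborhood, and there are no matchings and no induction.

\paragraph{Sources of the ingredients.}
The two properties we prove for~\eqref{eq:intro} are modeled on the
definition of orthogonal separators~\cite{CMM,BFK}. The exponent
in~\eqref{eq:intro} is a Lipschitz envelope in the sense of
McShane~\cite{McS}, and the effect of normalizing is bounded as for the
exponential mechanism~\cite{MT}. A normalized maximum of densities is
Shtarkov's distribution from universal coding~\cite{Sht}; weighted
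versions appear in~\cite{Gru}, and for Gaussians the unweighted
normalizer is the Wills functional (see Mourtada~\cite{Mou}). The greedy
choice of centers is the density net of Chan, Dinitz and
Gupta~\cite{CDG}. We have not seen~\eqref{eq:intro} used for rounding,
nor the proof of Lemma~\ref{lem:density}. Everything needed for the main
theorem is proved below.

\section{Preliminaries and Background}

\subsection{Expansion and Sparsity}

The graph $G=(V,E)$ has $n$ vertices and symmetric capacities
$C_{uv}\ge0$. It need not be regular. For $T\subseteq V$ write
$\partial T=\sum_{u\in T,\,v\notin T}C_{uv}$. A nonempty proper subset
$T$ has \emph{sparsity}
\[
 \phi(T)=\frac{n\cdot\partial T}{|T|\,(n-|T|)} .
\]
Fix an integer $r$ with $2\le r\le n$. Let $\popt$ be the least sparsity
of any set, and $\ploc$ the least sparsity of a set with at most $2n/r$
vertices. We assume $\ploc>0$.\footnote{The conditions $r\ge2$ and
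$\ploc>0$ are implicit in~\cite{AGS}. They exclude only the cases in
which the hypothesis of the main theorem degenerates to $\ploc\ge0$.}
Logarithms are natural, $a_+=\max\{a,0\}$, and
\[
 k=\frac{n}{r+1},\qquad \Lambda=\sqrt{\log n\log r}.
\]
Since $2k$ is at most both $2n/r$ and $2n/3$,
\begin{equation}\label{eq:sse}
 \partial T\ \ge\ \frac{\ploc}{3}\,|T|\qquad\text{whenever } |T|\le 2k .
\end{equation}

\subsection{Lasserre Relaxation and GS Rounding}

A family of vectors $X=(X_u)_{u\in V}$ is \emph{in $\ell_2^2$} if
$d(u,v)=\|X_u-X_v\|^2$ satisfies the triangle inequality. We write
$d(u,S)=\min_{s\in S}d(u,s)$ and $\|X\|_F^2=\sum_u\|X_u\|^2$. The
orthogonal projection onto the complement of
$\mathrm{span}\{X_s:s\in S\}$ is denoted by $X_S^\perp$.

Take an optimal solution of $r+3$ rounds of the Lasserre relaxation, with
value $\psdp\le\popt$, and let $X$ be its vertex vectors, translated to
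have mean zero. We need two facts about them. First, $X$ is in
$\ell_2^2$, because any three vertices have a joint distribution of
$0/1$ labels under which $d(u,v)$ is the probability that $u$ and $v$
disagree. Second, the objective value is
\begin{equation}\label{eq:objective}
 \sum_{u<v}C_{uv}\,d(u,v)\ =\ \psdp\cdot\frac1n\sum_{u<v}d(u,v)
 \ =\ \psdp\,\|X\|_F^2 .
\end{equation}
The next result is the reason for interest in the main theorem. As
in~\cite{AGS}, it is used only to pass from that theorem to an algorithm.

\begin{theorem}[\cite{GS13,GS12}, in the form given in {\cite[Theorem~2.1]{AGS}}]
\label{thm:GS}
Suppose $\|X_S^\perp X\|_F^2\le\eta\|X\|_F^2$ for some $\eta<1$ and some
set $S$ of $r$ vertices. Then GS rounding returns a cut of sparsity at
most $\psdp/(1-\eta)$. Solving and rounding the relaxation can be carried
out in total time $2^{O(r)}\mathrm{poly}(n)$.
\end{theorem}

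\section{Proof via maxima of Gaussians}

Here is Theorem~3.1 of~\cite{AGS}, with an explicit constant.

\begin{theorem}[Main]\label{thm:main}
Let $\eps>0$, and let $X$ and $\psdp$ come from the Lasserre relaxation
as above. If
\[
 \ploc\ \ge\ \frac{3000}{\eps}\,\psdp\sqrt{\log n\log r},
\]
then some set $S$ of $r$ vertices satisfies
$\|X_S^\perp X\|_F^2\le\eps\|X\|_F^2$.
\end{theorem}

All the geometry in the proof is contained in one lemma, which does not
mention the graph.

\begin{lemma}\label{lem:density}
Let $(z_u)_{u\in V}$ be $n$ vectors in $\R^h$ such that
$D(u,v)=\|z_u-z_v\|^2$ satisfies the triangle inequality, and let
$\lambda\ge1$. There are probability densities $(p_u)_{u\in V}$ on
$\R^h$ such that for all $u,v\in V$:
\begin{enumerate}
\item $\int|p_u-p_v|\ \le\ 4\lambda\,D(u,v)$;
\item $\int\min\{p_u,p_v\}\ \le\ 2\,n^{1/\lambda^2}e^{-D(u,v)/8}$.
\end{enumerate}
\end{lemma}

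\begin{proof}
Let $\gamma$ be the standard Gaussian density on $\R^h$. For $a\ge0$ put
\[
 q_{u,a}(y)=\max_{w\in V}\ e^{-aD(u,w)}\,\gamma(y-z_w),\qquad
 W_u(a)=\int q_{u,a},\qquad
 p_u=\frac{q_{u,\lambda}}{W_u(\lambda)} .
\]

\emph{Part 1.} By the triangle inequality, $q_{u,\lambda}$ and
$q_{v,\lambda}$ are everywhere within a factor $e^{\lambda D(u,v)}$ of
each other, and hence so are their integrals. Thus
$p_v\ge e^{-2\lambda D(u,v)}p_u$, and
\[
 \int|p_u-p_v|=2\int(p_u-p_v)_+\le 2\big(1-e^{-2\lambda D(u,v)}\big)
 \le4\lambda D(u,v).
\]

\emph{Part 2.} Translate so that $z_u=0$. We first show that $W_u$
changes little when $\lambda$ is lowered by $1/2$. The term $w=u$ gives
$W_u(a)\ge1$. For an upper bound, let $m=2a+1$ and let $g$ be a standard
Gaussian vector. By Jensen's inequality,
\[
 W_u(a)^m
 =\Big(\E\max_w e^{\langle g,z_w\rangle-m\|z_w\|^2/2}\Big)^m
 \le\sum_w\E\,e^{m\langle g,z_w\rangle-m^2\|z_w\|^2/2}=n .
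\]
In particular $W_u(\lambda/2)\le n^{1/\lambda}$. Since
$\lambda-\frac12=(1-\frac1\lambda)\cdot\lambda+\frac1\lambda\cdot\frac\lambda2$,
we have
$q_{u,\lambda-1/2}\le q_{u,\lambda}^{1-1/\lambda}\,q_{u,\lambda/2}^{1/\lambda}$
pointwise. So H\"older's inequality gives
\begin{equation}\label{eq:holder}
 W_u(\lambda-\tfrac12)\ \le\ W_u(\lambda)^{1-1/\lambda}\,W_u(\lambda/2)^{1/\lambda}
 \ \le\ n^{1/\lambda^2}\,W_u(\lambda).
\end{equation}

Now let $H_{uv}=\{y:\|y-z_v\|\le\|y-z_u\|\}$. A point $y\in H_{uv}$
satisfies $\langle y,z_v\rangle\ge\|z_v\|^2/2$. Also, the triangle
inequality $D(u,v)\le D(u,w)+D(w,v)$ says exactly that
$\langle z_w,z_v\rangle\le\|z_w\|^2$. Therefore, for $y\in H_{uv}$ and
every $w$,
\[
 \log\frac{\gamma(y-z_w)}{\gamma(y-z_v/2-z_w)}
 =\frac{\langle z_w,z_v\rangle}{2}-\frac{\langle y,z_v\rangle}{2}
  +\frac{\|z_v\|^2}{8}
 \ \le\ \frac{D(u,w)}2-\frac{D(u,v)}8 .
\]
It follows that
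$q_{u,\lambda}(y)\le e^{-D(u,v)/8}\,q_{u,\lambda-1/2}(y-z_v/2)$ on
$H_{uv}$. Integrating and using~\eqref{eq:holder},
\begin{equation}\label{eq:half}
 \int_{H_{uv}}p_u\ \le\ n^{1/\lambda^2}e^{-D(u,v)/8}.
\end{equation}
The same bound holds with $u$ and $v$ exchanged. As $H_{uv}$ and $H_{vu}$
cover $\R^h$, Part~2 follows.
\end{proof}

We will deduce a stronger form of Theorem~\ref{thm:main}, in which the
distance to the span of $S$ is replaced by the distance to $S$ itself.

\begin{theorem}\label{thm:median}
For every $X$ in $\ell_2^2$ there is a set $S$ of at most $r$ vertices
such that
\[
 \ploc\sum_u d(u,S)\ \le\ 3000\,\Lambda\sum_{u<v}C_{uv}\,d(u,v).
\]
\end{theorem}

To obtain Theorem~\ref{thm:main}, pad $S$ to exactly $r$ vertices. For
each $s\in S$ we have
$\|X_S^\perp X_u\|^2=\|X_S^\perp(X_u-X_s)\|^2\le d(u,s)$. Hence,
by~\eqref{eq:objective},
\[
 \|X_S^\perp X\|_F^2\ \le\ \sum_u d(u,S)\ \le\
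 \frac{3000\,\Lambda\,\psdp}{\ploc}\,\|X\|_F^2\ \le\ \eps\|X\|_F^2 .
\]
The proof of Theorem~\ref{thm:median} measures how far each vertex must
look to see more than $k$ vertices.

\begin{definition}[radius]
Let $B(u,t)=\{v:d(u,v)\le t\}$. The \emph{radius} $\rho(u)$ is the
smallest $t\ge0$ with $|B(u,t)|>k$.
\end{definition}

Since $B(u,\rho(u))\subseteq B(v,\rho(u)+d(u,v))$, we have
$|\rho(u)-\rho(v)|\le d(u,v)$. The next lemma bounds the size of a set of
vertices with large radius.

\begin{lemma}\label{lem:scale}
Let $t>0$, and let $A\subseteq V$ satisfy $\rho(u)\ge t$ for all
$u\in A$. Then
\[
 \frac{\ploc}{6}\,|A|\ \le\ \partial A+\frac{160\,\Lambda}{t}
 \sum_{\substack{u<v\\ u,v\in A}}C_{uv}\,d(u,v).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:density} with $z_u=\sqrt{40(\log r)/t}\;X_u$ and
$\lambda=\sqrt{\log n/\log r}$, so that $n^{1/\lambda^2}=r$. This gives
\begin{align}
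 \int|p_u-p_v|&\ \le\ \frac{160\,\Lambda}{t}\,d(u,v)
   &&\text{for all }u,v,\label{eq:near}\\
 \int\min\{p_u,p_v\}&\ \le\ \frac{2}{r^{4}}\ \le\ \frac1{2(r+1)}
   &&\text{if }d(u,v)\ge t.\label{eq:far}
\end{align}
Put $f_u=p_u$ for $u\in A$ and $f_u=0$ otherwise. Let $\tau(y)$ be the
$(\lfloor2k\rfloor+1)$-th largest of the $n$ numbers $f_u(y)$. For
$s\ge\tau(y)$, the level set $\{u:f_u(y)>s\}$ has at most $2k$ vertices.
Applying~\eqref{eq:sse} to these sets and integrating over $s$ gives, at
every point $y$,
\begin{equation}\label{eq:sweep}
 \frac{\ploc}{3}\sum_{u\in A}(f_u-\tau)_+\ \le\ \sum_{u<v}C_{uv}\,|f_u-f_v| .
\end{equation}
Now integrate over $y$. An edge with exactly one end in $A$ contributes
$C_{uv}$ on the right, and edges inside $A$ are handled
by~\eqref{eq:near}. So the right side becomes at most the bound in the
lemma, and it remains to show that $\int(f_u-\tau)_+\ge1/2$ for each
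$u\in A$.

At any point $y$, more than $2k$ vertices $v$ have $f_v\ge\tau$. At most
$k$ of them have $d(u,v)<t$, because $\rho(u)\ge t$. Consequently
\[
 \min\{f_u,\tau\}\ \le\ \frac1k\sum_{v:\,d(u,v)\ge t}\min\{p_u,p_v\}.
\]
By~\eqref{eq:far}, the right side has integral at most
$\frac nk\cdot\frac1{2(r+1)}=\frac12$. Thus
$\int(f_u-\tau)_+=1-\int\min\{f_u,\tau\}\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let $I_u$ be the interval $(\rho(u)/2,\rho(u)]$. Apply
Lemma~\ref{lem:scale} to $A_t=\{u:t\in I_u\}$ and integrate over $t>0$.
A vertex $u$ lies in $A_t$ for a set of $t$ of measure $\rho(u)/2$. A
pair $u,v$ is separated by $A_t$ for a set of $t$ of measure at most
$\frac32|\rho(u)-\rho(v)|\le\frac32d(u,v)$. Finally
$\int_{I_u\cap I_v}dt/t\le\log2$. Since $\Lambda\ge\log2$, we get
\begin{equation}\label{eq:radii}
 \frac{\ploc}{12}\sum_u\rho(u)
 \ \le\ \Big(\frac32+160\,\Lambda\log2\Big)\sum_{u<v}C_{uv}\,d(u,v)
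 \ \le\ 114\,\Lambda\sum_{u<v}C_{uv}\,d(u,v).
\end{equation}

Scan the vertices in order of nondecreasing radius, and add $u$ to $S$
if $B(u,\rho(u))$ is disjoint from the balls $B(s,\rho(s))$ of all $s$
already in $S$. The chosen balls are disjoint and each has more than
$n/(r+1)$ vertices, so $|S|\le r$. For every $u$, the ball
$B(u,\rho(u))$ meets $B(s,\rho(s))$ for some $s\in S$ with
$\rho(s)\le\rho(u)$. Hence $d(u,S)\le2\rho(u)$. The theorem follows
from~\eqref{eq:radii}, as $2\cdot12\cdot114<3000$.
\end{proof}

This completes the proof of the main theorem.

\paragraph{Algorithmic version.}
The approximation algorithm of~\cite{AGS} follows at once. The proof can
also be made to find a small sparse set when the hypothesis fails. In
both statements the factor $1/\eps$ improves on the factor of about
$1/\eps^2$ in~\cite[Corollary~3.9]{AGS}.

\begin{corollary}\label{cor:alg}
Let $0<\eps\le1$. If $\ploc\ge6000\,\Lambda\,\popt/\eps$, then a
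$(1+\eps)$-approximation to {\sc sparsest cut} can be computed in time
$2^{O(r)}\mathrm{poly}(n)$. Without this hypothesis, a randomized
algorithm with the same running time finds, with high probability, either
a cut of sparsity at most $(1+\eps)\psdp$ or a set of at most $2n/r$
vertices with sparsity $O(\Lambda/\eps)\,\psdp$.
\end{corollary}

\begin{proof}
For the first statement, use Theorem~\ref{thm:main} with $\eps/2$ and
then Theorem~\ref{thm:GS}. For the second, compute the greedy set $S$. If
$\sum_ud(u,S)\le\frac\eps2\|X\|_F^2$, then Theorem~\ref{thm:GS} applies
again. Otherwise, note that~\eqref{eq:sse} was applied only to the level
sets in~\eqref{eq:sweep}. We reduce these to a polynomial number.

The set $A_t$ changes only at the values $\rho(u)$ and $\rho(u)/2$. On
each interval where it is constant, the inequality of
Lemma~\ref{lem:scale} at the right endpoint implies it throughout. So at
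most $2n$ values of $t$ are needed. For each of them let
$\pi(y)=\frac1n\sum_w\gamma(y-z_w)$, and draw $N=O(n^2r^2\log n)$
independent points $y_j$ from the density $\pi$. Replace Lebesgue measure
by the measure that gives $y_j$ mass $1/(N\pi(y_j))$, and renormalize the
$p_u$. Inequality~\eqref{eq:near} still holds, since it came from a
pointwise bound. We have $0\le q_{u,\lambda}/\pi\le n$. So by Hoeffding's
inequality, with high probability the integrals of all $q_{u,\lambda}$
over $\R^h$ and over the sets $H_{uv}$ change by at most
$\frac1{12(r+1)}$. Using~\eqref{eq:half} and $W_u(\lambda)\ge1$, we then
get~\eqref{eq:far} with the final bound $\frac3{4(r+1)}$. This costs a
factor $2$ in Lemma~\ref{lem:scale}.

Let $T$ be the sparsest nonempty level set of size at most $2k$, over all
these $t$ and $y_j$. The proof of Theorem~\ref{thm:median} now gives
$\phi(T)\sum_ud(u,S)\le6000\,\Lambda\,\psdp\|X\|_F^2$, and so
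$\phi(T)\le12000\,\Lambda\,\psdp/\eps$.
\end{proof}

\paragraph{The ARV bound as a special case.}
Take $r=2$, so that $\ploc=\popt$, and let $X$ be any family in
$\ell_2^2$. Let $S$ be given by Theorem~\ref{thm:median}, pick $s\in S$,
and put $F(u)=d(u,s)$. Since $F$ is $1$-Lipschitz and preserves distances
within $S$,
\[
 d(u,v)\ \le\ |F(u)-F(v)|+2d(u,S)+2d(v,S).
\]
Integrating the definition of $\popt$ over the level sets of $F$ gives
$\frac{\popt}n\sum_{u<v}|F(u)-F(v)|\le\sum_{u<v}C_{uv}d(u,v)$. Therefore
\[
 \frac{\popt}{n}\sum_{u<v}d(u,v)
 \ \le\ \sum_{u<v}C_{uv}\,d(u,v)+2\popt\sum_ud(u,S)
 \ \le\ O(\sqrt{\log n})\sum_{u<v}C_{uv}\,d(u,v),
\]
which is the integrality gap bound of~\cite{ARV}.

\section{Conclusions}

The factor $\sqrt{\log n\log r}$ has a simple origin in this proof. A
scale factor of order $\log r$ makes distant Gaussians overlap by less
than $1/r$. A penalty $\lambda=\sqrt{\log n/\log r}$ makes the loss
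$n^{1/\lambda^2}$ in~\eqref{eq:holder} equal to $r$. The Lipschitz
constant in~\eqref{eq:near} is proportional to the product of the two.

We have not revisited the results of~\cite{AGS} on small-set expander
flows, whose existence proof also adapts the ARV chaining argument. It
would be interesting to know whether Lemma~\ref{lem:density} shortens
that proof as well.

\end{document}
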